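\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}

\title{On the critical exponent for limit profiles and Liouville theorems\\ of competitive Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider competitive Schr\"odinger systems in $\rn$ with Sobolev subcritical nonlinearities of degree $q=2p-1$ and a positive definite coupling matrix. We show that the threshold for the Liouville property of this class is $q=\frac{N-1}{N-3}$, which lies below the Sobolev exponent if $N\ge5$. Up to and including this value there are no nontrivial nonnegative entire solutions. For every larger subcritical $q$ and any number $\ell\ge2$ of components, some of these systems have a bounded nonnegative entire solution which is periodic in one variable. Hence the restriction in the Liouville theorem of Quittner and Souplet cannot be removed. The same exponent governs systems with a shrinking region of attraction. Up to the threshold, every sequence of nonnegative solutions has a limit profile. Beyond it a priori bounds can fail, and they can also fail for the Dirichlet problem in a ball.

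\smallskip
\emph{Key words and phrases.} Competitive elliptic system, Liouville theorem, a priori bounds, shrinking region of attraction, limit profile.

\smallskip
\emph{2020 Mathematics Subject Classification.} 35J50, 35B53, 35B45, 35B33, 35B08.
\end{abstract}

\section{Introduction}

We study the nonnegative solutions of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta v_i+v_i=\mu_iQ_\eps(x)v_i^{2p-1}+\sum\limits_{j\ne i}\lambda_{ij}v_j^pv_i^{p-1},\\
v_i\in H^1(\rn),\quad v_i\ge0,\quad v_i\ne0,\quad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $N\ge3$, $\ell\ge2$, $1<p<\frac N{N-2}$, $\mu_i>0$ and $\lambda_{ij}=\lambda_{ji}<0$. The weight $Q_\eps$ equals $1$ in the ball $B_\eps=B_\eps(0)$ and $-1$ elsewhere. The rescaled functions $u_i(x):=\eps^{1/(p-1)}v_i(\eps x)$ satisfy
\begin{equation}\label{eq:rescaled}
-\Delta u_i+\eps^2u_i=\mu_iQ_1(x)u_i^{2p-1}+\sum_{j\ne i}\lambda_{ij}u_j^pu_i^{p-1},\qquad i=1,\ldots,\ell.
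\end{equation}
Clapp, Salda\~na and Szulkin \cite{css} proved that all solutions of \eqref{eq:system} concentrate at the origin as $\eps\to0$. For least energy solutions they also found a \emph{limit profile}: along a subsequence, each $u_i$ converges in $E:=D^{1,2}(\rn)\cap L^{2p}(\rn)$, and the limit solves \eqref{eq:rescaled} with $\eps=0$.

Whether arbitrary nonnegative solutions have a limit profile is a question of a priori bounds. It leads to the Liouville problem for
\begin{equation}\label{eq:entire}
-\Delta u_i=\mu_iu_i^{2p-1}+\sum_{j\ne i}\lambda_{ij}u_j^pu_i^{p-1},\qquad u_i\ge0\quad\text{in }\rn,\qquad i=1,\ldots,\ell.
\end{equation}
Let $\Lambda$ be the matrix with diagonal entries $\mu_i$ and off-diagonal entries $\lambda_{ij}$. The natural hypothesis is that $\Lambda$ is positive definite, which for our sign pattern is the same as being strictly copositive. For $\ell=2$ it reads $\lambda_{12}>-\sqrt{\mu_1\mu_2}$. By analogy with the theorem of Gidas and Spruck \cite{gs} for one equation, one might then expect nonexistence for all subcritical $p$. Our main result shows that this is false in every dimension $N\ge5$, and gives the exact range in which it is true.

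\begin{theorem}\label{thm:liouville}\hspace{2em}
\begin{itemize}
\item[$(i)$] If $\Lambda$ is positive definite and $(N-3)p\le N-2$, then $\bu=0$ is the only classical solution of \eqref{eq:entire}.
\item[$(ii)$] Let $N\ge5$ and $\frac{N-2}{N-3}<p<\frac N{N-2}$. There exists $\lambda_*=\lambda_*(N,p,\ell)\in(-\frac1{\ell-1},0)$ with the following property. If
\begin{equation}\label{eq:range}
\mu_i=1\quad\text{and}\quad\lambda_{ij}=\lambda\in\big(-\tfrac1{\ell-1},\lambda_*\big]\qquad\text{for all }i\ne j,
\end{equation}
so that $\Lambda$ is positive definite, then \eqref{eq:entire} has a bounded classical solution with all components nontrivial. This solution is periodic in one variable and tends to zero at infinity in the other $N-1$ variables.
\end{itemize}
\end{theorem}

For $N\le4$ the condition on $p$ in $(i)$ holds automatically. At $p=\frac{N-2}{N-3}$ the degree $2p-1$ equals $\frac{N-1}{N-3}$, the Serrin exponent in dimension $N-1$.

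The same dichotomy holds for \eqref{eq:system}. Up to the threshold, the least energy assumption in \cite{css} is not needed for the existence of a profile.

\begin{theorem}\label{thm:profile}
Assume that $\Lambda$ is positive definite and $(N-3)p\le N-2$. Let $\eps_n\to0$ and let $\bv_n$ be any solution of \eqref{eq:system} with $\eps=\eps_n$. Then the rescaled solutions $\bu_n$ are bounded in $L^\infty(\rn)^\ell$. A subsequence converges strongly in $E^\ell$ to a solution of \eqref{eq:rescaled} with $\eps=0$, all of whose components are nontrivial.
\end{theorem}

\begin{theorem}\label{thm:unbounded}
Let $N$, $p$ and $\Lambda$ be as in Theorem~\ref{thm:liouville}$(ii)$. For every $\eps\in(0,1]$ the system \eqref{eq:system} has a sequence of solutions which is unbounded in $L^\infty$ and in $H^1$. The same is true for the system \eqref{eq:entire} posed in $B_1$ with zero Dirichlet data.
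\end{theorem}

In particular, along any sequence $\eps_n\to0$ there are nonnegative solutions without a limit profile.

Let us place these results in context. For two cubic equations and $N\le3$, Dancer, Wei and Weth \cite{dww} obtained a priori bounds for the Dirichlet problem when $\lambda_{12}>-\sqrt{\mu_1\mu_2}$. They also found unbounded sequences of positive solutions when $\mu_1=\mu_2=1$ and $\lambda_{12}\le-1$. Cubic systems with more components were treated in \cite{ttvw}. The closest work is that of Quittner and Souplet \cite{qs}. They proved a Liouville theorem for noncooperative gradient systems in the whole subcritical range if $N\le4$, and for $2p-1<\frac{N-1}{N-3}$ if $N\ge5$. Thus the new part of Theorem~\ref{thm:liouville}$(i)$ is the endpoint. As far as we know, the remaining subcritical range was open. The question also matters for parabolic systems, whose Liouville theorem was reduced to the elliptic one by Quittner \cite{q}. For a single equation with a shrinking region of attraction, see \cite{as,fw,chs}.

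The solutions in Theorem~\ref{thm:unbounded} are necklaces of $k\ell$ peaks in which the species alternate. Symmetries that permute the components were used in \cite{dww,ww} for strong competition. When $\Lambda$ is positive definite, such a symmetry does not keep the components apart, since they can all coincide. We therefore start from the degenerate coupling $\lambda=-\frac1{\ell-1}$ and truncate the remaining part of the nonlinearity by a Hardy potential. This penalization is in the spirit of del Pino and Felmer \cite{df} and Moroz and Van Schaftingen \cite{mv}. The main step is an estimate, uniform in $k$, which shows that the truncation is inactive. The reason it holds is that the potential of a chain of peaks decays like $\mathrm{dist}^{3-N}$, and this is faster than the scale invariant rate $\mathrm{dist}^{-1/(p-1)}$ exactly when $p>\frac{N-2}{N-3}$.

For the Liouville theorem we follow the strategy of Souplet \cite{s} and of \cite{qs}, which evaluates the Pohozaev identity on well chosen spheres. To reach the endpoint we combine it with a logarithmic gain from a Wolff-type inequality, cf.\ \cite{kv}.

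Theorem~\ref{thm:liouville}$(i)$ is proved in Section~\ref{sec:liouville} and Theorem~\ref{thm:profile} in Section~\ref{sec:profile}. The necklaces are constructed in Section~\ref{sec:necklace}. In Section~\ref{sec:periodic} we blow them up to obtain Theorem~\ref{thm:liouville}$(ii)$. Three standard tools are collected in the Appendix.

We use the notation
\[
q:=2p-1,\qquad m:=\frac1{p-1}=\frac2{q-1},\qquad\alpha:=2m+2-N,\qquad\sigma:=u_1+\cdots+u_\ell.
\]
Subcriticality means $\alpha>0$, and $(N-3)p\le N-2$ means $m\ge N-3$. The system \eqref{eq:entire} is invariant under $\bu\mapsto r^m\bu(x_0+r\,\cdot)$.

\section{Nonexistence of entire solutions}\label{sec:liouville}

In this section $\Lambda$ is positive definite, $m\ge N-3$, and $\bu$ solves \eqref{eq:entire}. We write the system as $-\Delta\bu=\nabla G(\bu)$, where
\[
G(\bu):=\frac1{2p}\sum_{i,j}\Lambda_{ij}u_i^pu_j^p\ge c|\bu|^{q+1}.
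\]
Let $\nu$ be the measure $|\bu|^q\,dx$.

\begin{lemma}\label{lem:mass}
For all $x\in\rn$ and $r>0$,
\[
\nu(B_r(x))\le Cr^{N-2-m}\qquad\text{and}\qquad|\bu(x)|\ge c\int_{\rn}|x-y|^{2-N}\,d\nu(y).
\]
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, the lowest eigenvalue of $\Lambda$ has an eigenvector $d$ with positive entries. So $\Lambda d$ has positive entries too. Set $a_i:=d_i^{-1/p}u_i$ and $\zeta:=\sum_id_i^{1/p}u_i$. Since $\lambda_{ij}<0$ and $a_i^{p-1}a_j^p+a_j^{p-1}a_i^p\le a_i^q+a_j^q$, we have
\[
-\Delta\zeta=\sum_{i,j}d_i\Lambda_{ij}d_j\,a_i^{p-1}a_j^p\ge\sum_id_i(\Lambda d)_i\,a_i^q\ge c\,\zeta^q.
\]
The first estimate follows by testing with $\chi^{2q/(q-1)}$, where $\chi$ is a cut-off function for $B_r(x)$, and using H\"older's inequality. The second follows from the Riesz representation of the nonnegative superharmonic function $\zeta$.
\end{proof}

For $A\ge1$ we define the scale invariant quantities
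\[
\cE(x,r):=r^\alpha\int_{B_r(x)}|\bu|^{q+1},\qquad\cM_A(x,r):=r^{m+2-N}\,\nu\big(B_{4r}(x)\cap\{|\bu|>Ar^{-m}\}\big).
\]

\begin{lemma}\label{lem:feedback}
Let $\kappa:=\frac{q-1}q$. There is $C=C(N,p,\Lambda)$ such that
\[
\cE(x,r)\le C\,\cM_A(x,r)^\kappa\,\cE(x,4r)+CA^{q(q+1)}.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. Set $\cM:=\cM_A(0,1)$, $\cE:=\cE(0,4)$ and $f:=|\bu|^q1_{B_4\cap\{|\bu|>A\}}$. By Lemma~\ref{lem:mass}, $\cM\le C$. The weak type $(1,1)$ maximal inequality in the radial variable gives $\rho\in(1,2)$ such that
\begin{equation}\label{eq:shell}
\int_{||x|-\rho|<t}f\le Ct\,\cM,\qquad\int_{||x|-\rho|<t}f^{\frac{q+1}q}\le Ct\,\cE\qquad\text{for all }t\in(0,1].
\end{equation}

In $B_4$, $\bu$ is the sum of the Newton potential of $1_{B_4}\nabla G(\bu)$ and a harmonic function. By Lemma~\ref{lem:mass} the latter is bounded in $L^1(B_4)$, hence in $\mathcal C^1(B_2)$. Set $f_t(x):=t^{-N}\int_{B_t(x)}f$. Then, on $\Sigma:=\partial B_\rho$,
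\[
|\bu|\le CA^q+C\sum_tt^2f_t,\qquad|\nabla\bu|\le CA^q+C\sum_tt\,f_t,
\]
where $t$ runs through $1,\frac12,\frac14,\ldots$

Let $1\le a\le b$ and $I:=t^{-1}\int_{||x|-\rho|<t}f^a$. By Jensen's inequality, $\int_\Sigma f_t^a\le CI$ and $\sup_\Sigma f_t^a\le Ct^{1-N}I$. As $N-1\le m+2$ and $t\le1$, interpolation gives
\[
\|f_t\|_{L^b(\Sigma)}\le Ct^{-(m+2)(\frac1a-\frac1b)}I^{1/a}.
\]
We take $a\in\{1,\frac{q+1}q\}$ and $b\in\{q+1,2\}$, and use \eqref{eq:shell} and $m+2=mq$. This yields
\begin{align*}
t^2\|f_t\|_{L^{q+1}(\Sigma)}&\le C\min\big\{\cM\,t^{-\frac m{q+1}},\ \cE^{\frac q{q+1}}t^{\frac2{q+1}}\big\},\\
t\,\|f_t\|_{L^2(\Sigma)}&\le C\min\big\{\cM\,t^{-\frac m2},\ \cE^{\frac q{q+1}}t^{\frac1{q+1}}\big\}.
\end{align*}
For $a',b'>0$ one has $\sum_t\min\{Xt^{-a'},Yt^{b'}\}\le CX^{b'/(a'+b')}Y^{a'/(a'+b')}$. So the two sums over $t$ are at most $C\cM^\kappa\cE^{1/(q+1)}$ and $C\cM^{\kappa/2}\cE^{1/2}$, respectively. Therefore
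\[
\int_\Sigma\big(|\bu|^{q+1}+|\nabla\bu|^2\big)\le C\cM^\kappa\cE+CA^{q(q+1)}.
\]
The lemma now follows from the Pohozaev identity
\[
\big(N-(N-2)p\big)\int_{B_\rho}G(\bu)=\int_\Sigma\Big[\rho\Big(|\partial_\rho\bu|^2-\tfrac12|\nabla\bu|^2+G(\bu)\Big)+\tfrac{N-2}2\,\bu\cdot\partial_\rho\bu\Big],
\]
because $N-(N-2)p>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}$(i)$]
Assume first that $\bu$ is bounded and $\bu\ne0$. We allow the constants to depend on $\bu$. Then
\begin{equation}\label{eq:growth}
\cE(x,r)\le Cr^{2m+2}\quad\text{for all }x,r,\qquad\cE(0,R)\ge cR^\alpha\quad\text{for large }R.
\end{equation}
Fix $\gamma\in(0,1)$ with $m\gamma q(q+1)<\alpha$. For large $R$ set
\[
\Omega_R:=\{x\in B_{4R}:|\bu(x)|>R^{-m(1-\gamma)}\},\qquad J:=\lfloor\tfrac\gamma2\log_4R\rfloor,
\]
and, for $0\le j\le J$,
\[
r_j:=4^{-j}R,\qquad\Theta_j(x):=r_j^{m+2-N}\nu(B_{4r_j}(x)).
\]

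Let $x\in\Omega_R$. Lemma~\ref{lem:local} gives $\cE(x,R^{1-\gamma})\ge c$, and hence $\cE(x,r_j)\ge cR^{\alpha\gamma/2}$ for every $j$. So, in Lemma~\ref{lem:feedback} with $A=1$, the additive constant can be absorbed, and
\[
\cE(x,r_j)\le C\,\Theta_j(x)^\kappa\,\cE(x,4r_j).
\]
Multiplying these inequalities and using \eqref{eq:growth}, we get $1\le CR^{2m+2}\prod_{j=0}^J\big(C\Theta_j(x)^\kappa\big)$. As $J$ is comparable to $\log R$, the geometric mean of the $\Theta_j(x)$ is bounded below by a positive constant. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:log}
\sum_{j=0}^J\Theta_j(x)^{q-1}\ge c\log R\qquad\text{for all }x\in\Omega_R.
\end{equation}

On the other hand, Lemma~\ref{lem:mass} implies $|\bu(y)|^q\ge c\sum_jr_j^{(2-N)q}\,\nu(B_{8r_j}(y))^q$. By Fubini's theorem,
\[
\int_{B_{8R}}\nu(B_{8r_j}(y))^q\,dy\ge\int_{B_{4R}}\int_{B_{4r_j}(x)}\nu(B_{8r_j}(y))^{q-1}\,dy\,d\nu(x)\ge c\,r_j^N\int_{B_{4R}}\nu(B_{4r_j}(x))^{q-1}\,d\nu(x).
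\]
Since $N-(N-2)q=(m+2-N)(q-1)$, we obtain
\[
\int_{B_{4R}}\sum_{j=0}^J\Theta_j^{q-1}\,d\nu\le C\nu(B_{8R})\le CR^{N-2-m}.
\]
Together with \eqref{eq:log}, this shows that $\cM_A(0,R)\le C/\log R$ for $A:=R^{m\gamma}$. By Lemma~\ref{lem:feedback} and the choice of $\gamma$,
\[
\cE(0,R)\le C(\log R)^{-\kappa}\,\cE(0,4R)+o(R^\alpha).
\]
The lower bound in \eqref{eq:growth} now gives $\cE(0,4R)/\cE(0,R)\to\infty$, which contradicts the upper bound. So there is no nontrivial bounded solution.

It follows that every nonnegative solution of the equations \eqref{eq:entire} in an open set $\Omega\ne\rn$ satisfies
\begin{equation}\label{eq:universal}
\sigma(x)\le C\,\mathrm{dist}(x,\partial\Omega)^{-m},\qquad C=C(N,p,\Lambda).
\end{equation}
Indeed, otherwise the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite[Lemma 5.1]{pqs}, applied to $\sigma^{1/m}$, would give rescaled solutions with $\sigma(0)=1$ and $\sigma\le2^m$ on balls exhausting $\rn$. A subsequence would converge to a nontrivial bounded solution. Applying \eqref{eq:universal} in large balls finishes the proof.
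\end{proof}

\section{The limit profile of nonnegative solutions}\label{sec:profile}

We keep the assumptions of Section~\ref{sec:liouville}. Blowing up at the boundary of the region of attraction leads to
\begin{equation}\label{eq:interface}
-\Delta u_i=\mu_i\,\mathrm{sgn}(x_1)\,u_i^q+\sum_{j\ne i}\lambda_{ij}u_j^pu_i^{p-1},\qquad u_i\ge0\quad\text{in }\rn.
\end{equation}

\begin{lemma}\label{lem:interface}
Every bounded weak solution of \eqref{eq:interface} is trivial.
\end{lemma}

\begin{proof}
We have $|\Delta\sigma|\le C\sigma^q$ and $\sigma\le C|x_1|^{-m}$. The last bound is \eqref{eq:universal} for $x_1>0$. For $x_1<0$ it is the Keller--Osserman estimate, since $\Delta\sigma\ge c\sigma^q$ there. We claim that
\begin{equation}\label{eq:trace}
\sigma(x_1,x')\le C\sigma(0,x').
\end{equation}
By scaling we may assume $|x_1|=1$. Then $\sigma\le C$ in $B_{1/2}(x)$, and Harnack's inequality gives $\sigma\ge c\sigma(x)$ in $B_{1/4}(x)$. The function $v:=\min\{\sigma,1\}$ satisfies $-\Delta v+Cv\ge0$ in $\rn$. By the weak Harnack inequality, $v(0,x')\ge c\int_{B_{1/4}(x)}v\ge c\sigma(x)$. This proves \eqref{eq:trace}.

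Let $T(R):=\int_{|x'|<R}\sigma(0,x')^{q+1}dx'$ and $\eta\in(0,1)$. We use \eqref{eq:trace} where $|x_1|<\eta R$, and $\sigma\le C|x_1|^{-m}$ elsewhere, to get
\[
\int_{B_R}\sigma^{q+1}\le C\eta R\,T(R)+C_\eta R^{-\alpha}.
\]
Caccioppoli's inequality and $R^{-2}\sigma^2\le\sigma^{q+1}+R^{-2m-2}$ give
\[
\int_{B_{2R}}|\nabla\bu|^2\le C\int_{B_{4R}}\sigma^{q+1}+CR^{-\alpha}.
\]
Lemma~\ref{lem:translation}, with a cut-off function for $B_R$ supported in $B_{2R}$, now yields
\[
T(R)\le C\eta\,T(4R)+C_\eta R^{-1-\alpha}.
\]
Choose $\eta$ with $C\eta\le4^{-N}$. Since $T(R)\le CR^{N-1}$, iteration gives $T(R)\le CR^{-1-\alpha}$. As $T$ is nondecreasing, $T\equiv0$. Then $\sigma\equiv0$ by \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Lemma~\ref{lem:local} and elliptic regularity, $\sigma_n$ is continuous and tends to zero at infinity. It is subharmonic outside $\overline B_1$, so it attains its maximum $M_n$ at some $x_n\in\overline B_1$. Suppose that $M_n\to\infty$ along a subsequence. Then a subsequence of $M_n^{-1}\bu_n(x_n+M_n^{-1/m}\,\cdot)$ converges in $\mathcal C^1_{loc}$ to a nontrivial bounded solution of \eqref{eq:entire} or, after a rigid motion, of \eqref{eq:interface}. This contradicts Theorem~\ref{thm:liouville}$(i)$ or Lemma~\ref{lem:interface}. So $(M_n)$ is bounded.

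The rest is as in \cite[Section 4]{css}. Testing \eqref{eq:rescaled} with $u_{n,i}$ gives
\begin{equation}\label{eq:nehari}
\int_{\rn}\big(|\nabla u_{n,i}|^2+\eps_n^2u_{n,i}^2\big)+\mu_i\int_{\rn\smallsetminus B_1}u_{n,i}^{2p}+\sum_{j\ne i}|\lambda_{ij}|\int_{\rn}u_{n,j}^pu_{n,i}^p=\mu_i\int_{B_1}u_{n,i}^{2p}.
\end{equation}
Hence $(\bu_n)$ is bounded in $E^\ell$. By the Sobolev inequality, the right-hand side is also bounded away from zero. A subsequence converges weakly in $E^\ell$ and locally uniformly to a solution $\bu$ of \eqref{eq:rescaled} with $\eps=0$, and $u_i\ne0$ for every $i$. The limit satisfies \eqref{eq:nehari} with $\eps=0$. The right-hand side of \eqref{eq:nehari} converges and each term on the left is lower semicontinuous, so each of them converges. By uniform convexity, $u_{n,i}\to u_i$ strongly in $E$.
\end{proof}

\section{Existence of an unbounded sequence of nonnegative solutions}\label{sec:necklace}

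From now on $N\ge5$ and $\frac{N-2}2<m<N-3$. Note that $m>\frac32$ and $q<3$. We solve
\begin{equation}\label{eq:delta}
-\Delta u_i+\eps^2u_i=(1+\delta)Q_1(x)u_i^q-\frac1{\ell-1}\sum_{j\ne i}u_j^pu_i^{p-1}
\end{equation}
for small $\delta\in(0,1]$. Multiplying $\bu$ by $(1+\delta)^{m/2}$ turns \eqref{eq:delta} into \eqref{eq:rescaled} with
\begin{equation}\label{eq:lambda}
\mu_i=1,\qquad\lambda_{ij}=-\frac1{(\ell-1)(1+\delta)}.
\end{equation}

We treat two cases at once: $X:=H^1(\rn)$ with $\eps\in(0,1]$, and $X:=H_0^1(B_1)$ with $\eps=0$. In the second case functions are extended by zero. We write $\|\bu\|_\eps^2:=\int(|\nabla\bu|^2+\eps^2|\bu|^2)$. \emph{In this section all constants depend only on $N$, $p$ and $\ell$.}

Write $x=(y,z)\in\r^2\times\r^{N-2}$, let $(r,\phi)$ be the polar coordinates of $y$, and let $s:=|z|$. Set
\[
\tau:=\min\{1,N-3-m\},\qquad\beta:=N-3-m-\tau\ge0,\qquad\theta:=\tfrac12\tau(N-4-\tau).
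\]
Then $0<\tau<N-4$ and $0<\theta\le\frac18(N-4)^2$. Hardy's inequality in $\r^{N-2}$ gives
\begin{equation}\label{eq:hardy}
\theta\int_{\rn}\frac{v^2}{s^2}\le\frac12\int_{\rn}|\nabla v|^2\qquad\text{for all }v\in H^1(\rn).
\end{equation}
Let $a:=1$ in $B_1$ and $a:=-(1+\delta)$ elsewhere, and let
\[
g(x,t):=1_{B_1}(x)\min\{\delta t_+^q,\ \theta t_+/s^2\}.
\]
The penalized system is
\begin{equation}\label{eq:penalized}
-\Delta u_i+\eps^2u_i=a(x)u_i^q+g(x,u_i)-\frac1{\ell-1}\sum_{j\ne i}u_j^pu_i^{p-1}.
\end{equation}
It coincides with \eqref{eq:delta} if $\delta u_i^{q-1}\le\theta/s^2$ in $B_1$ for all $i$.

For an integer $k\ge2$, let $\mathcal H_k$ be the space of all $\bu\in X^\ell$ of the form
\[
u_j(x)=u\big(r,\phi-\tfrac{2\pi j}{k\ell},s\big),\qquad\text{with $u$ even and $\tfrac{2\pi}k$-periodic in $\phi$}.
\]

\begin{lemma}\label{lem:mp}
The system \eqref{eq:penalized} has a nonnegative solution $\bu\in\mathcal H_k\smallsetminus\{0\}$ with $\|\bu\|_\eps^2\le Ck^{1+\alpha}$.
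\end{lemma}

\begin{proof}
Let $\mathcal G(x,t):=\int_0^tg(x,t')\,dt'$ and consider the $\mathcal C^1$-functional
\[
\mathcal J(\bu):=\frac12\|\bu\|_\eps^2-\sum_i\int\Big(\frac a{2p}(u_i^+)^{2p}+\mathcal G(x,u_i)\Big)+\frac1{2p(\ell-1)}\sum_{i\ne j}\int(u_i^+u_j^+)^p.
\]
The space $\mathcal H_k$ is the fixed point space of a compact group of isometries of $X^\ell$ which preserves $\mathcal J$. So the critical points of $\mathcal J|_{\mathcal H_k}$ are critical points of $\mathcal J$. Testing with the negative parts shows that they are nonnegative.

Since $g(x,t)/t$ is nondecreasing for $t>0$, we have $\mathcal G\le\frac12gt$. So \eqref{eq:hardy} gives
\begin{equation}\label{eq:coercive}
\mathcal J(\bu)-\frac1{2p}\mathcal J'(\bu)\bu\ge\frac{p-1}{4p}\|\bu\|_\eps^2.
\end{equation}
Hence every Palais--Smale sequence $(\bu_n)$ is bounded, and a subsequence converges weakly to a critical point $\bu$. In $\mathcal J'(\bu_n)\bu_n$, the nonlinear terms with a negative sign are subcritical and supported in $B_1$, so they converge. Fatou's lemma applies to the other nonlinear terms. Thus $\limsup\|\bu_n\|_\eps\le\|\bu\|_\eps$, and the convergence is strong.

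The origin is a strict local minimum of $\mathcal J$. Fix a nontrivial nonnegative radial function $\chi\in\mathcal C_c^\infty(B_{1/(4\ell)})$. Let $u$ be the sum of the $k$ translates of $\chi(k\,\cdot)$ centered at the points with $r=\frac12$, $\phi\in\frac{2\pi}k\mathbb Z$, $z=0$. The components of the corresponding $\bu^0\in\mathcal H_k$ have disjoint supports in $B_1$. Therefore $\mathcal J(t\bu^0)\to-\infty$ as $t\to\infty$ and, by scaling, $\max_{t>0}\mathcal J(t\bu^0)\le Ck\cdot k^\alpha$. The mountain pass theorem and \eqref{eq:coercive} give the result.
\end{proof}

Fix such a solution. It is bounded by Lemma~\ref{lem:local}, and its components are rotations of each other. Set
\[
w_{ij}:=u_i-u_j,\qquad W:=\sum_{i<j}|w_{ij}|,\qquad S:=1_{B_1}\sigma^{q-1}W.
\]
The functions $\sigma$, $W$ and $S$ are radial in $z$ and $\frac{2\pi}k$-periodic in $\phi$. The function $w_{ij}$ is odd about $\phi=\frac{\pi(i+j)}{k\ell}$. So it vanishes on half-hyperplanes which divide $\rn$ into $2k$ sectors of opening $\pi/k$.

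\begin{lemma}\label{lem:ineq}
In the weak sense in $\rn$,
\begin{equation}\label{eq:ineq}
-\Delta\sigma\le2\sigma^q,\qquad-\Delta\sigma\le CS+\theta\,1_{B_1}\frac\sigma{s^2},\qquad-\Delta|w_{ij}|\le C\,1_{B_1}\sigma^{q-1}|w_{ij}|.
\end{equation}
Moreover, there is a point in $B_1$ at which $\sigma^{q-1}\ge ck^2/r^2$.
\end{lemma}

\begin{proof}
The first inequality is clear. The second follows from
\[
\sum_i\Big(u_i^q-\frac1{\ell-1}\sum_{j\ne i}u_j^pu_i^{p-1}\Big)=\frac1{\ell-1}\sum_{i<j}(u_i^p-u_j^p)(u_i^{p-1}-u_j^{p-1})\le C\sigma^{q-1}W.
\]
Where $u_i>u_j$, subtracting the equations gives
\[
-\Delta w_{ij}\le a(u_i^q-u_j^q)+g(x,u_i)-g(x,u_j)+\frac1{\ell-1}(u_iu_j)^{p-1}w_{ij}.
\]
The right-hand side is at most $C\sigma^{q-1}w_{ij}$ in $B_1$. Outside $B_1$ it is nonpositive, because $u_i^q-u_j^q\ge(u_iu_j)^{p-1}w_{ij}$. So Kato's inequality gives the third statement. In the Dirichlet case the inequalities persist across $\partial B_1$, since $\sigma$ and $|w_{ij}|$ are nonnegative and belong to $H^1_0(B_1)$.

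If $W\equiv0$, then the second inequality and \eqref{eq:hardy} give $\sigma\equiv0$, which is false. So $w:=w_{ij}\not\equiv0$ for some $i,j$. By Wirtinger's inequality in $\phi$ and the third inequality in \eqref{eq:ineq},
\[
k^2\int\frac{w^2}{r^2}\le\int|\nabla w|^2\le C\int_{B_1}\sigma^{q-1}w^2.
\]
This proves the last statement.
\end{proof}

Our goal is the bound $\sigma\le Cs^{-m}$ in $B_1$. The natural length scale at $x$ is
\[
h=h(x):=|x|/k.
\]
We shall use the following elementary fact twice.
\begin{itemize}
\item[$(*)$] Let $x_0=(y_0,z_0)\ne0$ and $t\ge h(x_0)/2$. Among the images of the disc $\{|y-y_0|<t\}$ under the rotations by multiples of $2\pi/k$, at least $c\max\{1,|y_0|/t\}$ are pairwise disjoint.
\end{itemize}
Indeed, if $|y_0|\ge2t$, the disc subtends an angle at most $Ct/|y_0|$, and $t/|y_0|\ge\frac1{2k}$.

\begin{lemma}\label{lem:first}
For $0<|x|\le2$,
\[
\sigma\le Ch^{-m}\qquad\text{and}\qquad\frac{r^2\sigma^{q-1}}{k^2}\le C\Big(1+\frac sh\Big)^{-\frac{q-1}2}.
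\]
\end{lemma}

\begin{proof}
Fix $x_0$, and let $r_0,s_0,h$ be the corresponding values. Set $D:=\{|y-y_0|<h\}$ and $n:=\max\{1,r_0/h\}$. By $(*)$, Lemma~\ref{lem:mp} and $k\le2/h$,
\[
E_D:=\int_{D\times\r^{N-2}}|\nabla\sigma|^2\le C\,\frac kn\,h^{-\alpha}.
\]
Since $\sigma$ is radial in $z$, we have
\[
\sigma(y,z)^2\le Cs^{4-N}\int_{\r^{N-2}}|\nabla_z\sigma(y,z')|^2dz'\qquad\text{and}\qquad\int_{B_h(x_0)}|\nabla\sigma|^2\le CE_D\Big(1+\frac{s_0}h\Big)^{3-N}.
\]
We integrate the first inequality over $B_h(x_0)$ and recall that $N\ge5$. It follows that $\tilde\sigma:=h^m\sigma(x_0+h\,\cdot)$ satisfies
\[
\|\tilde\sigma\|_{H^1(B_1)}^2\le Ch^\alpha E_D\Big(1+\frac{s_0}h\Big)^{4-N}\le C\,\frac kn\Big(1+\frac{s_0}h\Big)^{-1}.
\]
The right-hand side is bounded, because $n\ge k/2$ if $r_0\ge|x_0|/2$, and $s_0/h\ge k/2$ otherwise. So Lemma~\ref{lem:local} gives $\tilde\sigma(0)\le C\|\tilde\sigma\|_{H^1(B_1)}\le C$, which is the first estimate.

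For the second we may assume $r_0>0$. As $k/n\le|x_0|/r_0$, we get
\[
\frac{r_0^2\,\sigma(x_0)^{q-1}}{k^2}=\frac{r_0^2}{|x_0|^2}\,\tilde\sigma(0)^{q-1}\le C\Big(\frac{r_0}{|x_0|}\Big)^{2-\frac{q-1}2}\Big(1+\frac{s_0}h\Big)^{-\frac{q-1}2}.
\]
Since $q<3$ and $r_0\le|x_0|$, the claim follows.
\end{proof}

The energy alone does not give the decay in $s$ that we need. We improve it by an $L^1$-estimate with the weight
\[
\Phi(x):=s^{-\tau}|x|^{-1-\beta}.
\]
Here $\Phi/s^2\in L^1_{loc}(\rn)$, since $\tau<N-4$ and $\Phi/s^2$ is homogeneous of degree $m-N$. A direct computation gives, in the sense of distributions,
\begin{equation}\label{eq:Phi}
-\Delta\Phi=\Big(\frac{\tau(N-4-\tau)}{s^2}+\frac{(1+\beta)(m-\tau)}{|x|^2}\Big)\Phi\ge2\theta\,\frac\Phi{s^2}.
\end{equation}

\begin{lemma}\label{lem:L1}
We have $\displaystyle\int_{\rn}\Big(S+\frac\sigma{s^2}\Big)\Phi\le Ck^{-\beta}$.
\end{lemma}

\begin{proof}
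Consider a sector $\{\phi_0<\phi<\phi_0+\frac\pi k\}$ on whose boundary $w_{ij}$ vanishes. Let
\[
\psi:=\tfrac12(\phi-\phi_0)\big(\phi_0+\tfrac\pi k-\phi\big)\le Ck^{-2}.
\]
As $\Phi$ is superharmonic and independent of $\phi$, we have $-\Delta(\Phi\psi)\ge\Phi/r^2$ in this sector. We apply Lemma~\ref{lem:duality} to $|w_{ij}|$ and sum over all sectors and all $i<j$. This gives
\[
k^2\int\frac W{r^2}\,\Phi\le C_1\int S\,\Phi<\infty.
\]
Let $\mathcal B:=\{x\in B_1:\sigma^{q-1}>k^2/(2C_1r^2)\}$. The integral of $S\Phi$ over the complement of $\mathcal B$ is at most $\frac12\int S\Phi$. Hence $\int S\Phi\le2\int_{\mathcal B}S\Phi$.

By Lemma~\ref{lem:first}, on $\mathcal B$ we have $s\le Ch$ and $ch^{-m}\le\sigma\le Ch^{-m}$. Thus $S\le C\sigma^q\le C\sigma^2h^{m-2}$ there. Since $\tau\le1$,
\[
S\,\Phi\le C\,\frac{\sigma^2}{s^2}\,h^{m-\tau}|x|^{-1-\beta}=Ck^{\tau-m}|x|^\alpha\,\frac{\sigma^2}{s^2}\qquad\text{on }\mathcal B.
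\]
So \eqref{eq:hardy} and Lemma~\ref{lem:mp} give $\int S\Phi\le Ck^{\tau-m+1+\alpha}=Ck^{-\beta}$.

Finally, Lemma~\ref{lem:duality} in $\rn$, together with \eqref{eq:ineq} and \eqref{eq:Phi}, yields
\[
2\theta\int\frac\sigma{s^2}\,\Phi\le C\int S\,\Phi+\theta\int_{B_1}\frac\sigma{s^2}\,\Phi.
\]
The last integral is finite because $\sigma$ is bounded, so it can be absorbed.
\end{proof}

\begin{lemma}\label{lem:decay}
There is $K=K(N,p,\ell)$ such that $\sigma\le Ks^{-m}$ in $B_1$.
\end{lemma}

\begin{proof}
Let $x_0\in B_1$ with $s_0>0$. If $s_0\le h$, the bound follows from Lemma~\ref{lem:first}. So assume $s_0>h$, and set $D:=B_{s_0/2}(x_0)$. On $D$, $s$ is comparable to $s_0$ and $|x|$ is comparable to $|x_0|$. By $(*)$, $D$ has at least $c|x_0|/s_0$ disjoint rotated copies. Hence Lemma~\ref{lem:L1} gives
\[
\int_D\Big(S+\frac\sigma{s_0^2}\Big)\le C\,\frac{s_0}{|x_0|}\,s_0^\tau|x_0|^{1+\beta}k^{-\beta}=Cs_0^{1+\tau}h^\beta\le Cs_0^{N-2-m}.
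\]
So $\tilde\sigma:=s_0^m\sigma(x_0+s_0\,\cdot)$ and $\tilde S:=s_0^{m+2}S(x_0+s_0\,\cdot)$ are bounded in $L^1(B_{1/2})$.

Set $V:=\tilde S/\tilde\sigma$ where $\tilde\sigma>0$, and $V:=0$ elsewhere. By \eqref{eq:ineq}, $-\Delta\tilde\sigma\le C(V+1)\tilde\sigma$ in $B_{1/2}$. Since $V\le C\tilde\sigma^{q-1}$, we have $V^{q/(q-1)}\le CV\tilde\sigma=C\tilde S$. So $V$ is bounded in $L^{q/(q-1)}(B_{1/2})$.

These functions depend only on the rescaled variables $(y,s)\in\r^3$, and the rescaled $s$ stays in $[\frac12,\frac32]$. In these variables the Laplacian is the uniformly elliptic operator $s^{3-N}\mathrm{div}(s^{N-3}\nabla\,\cdot)$. As $q<3$, we have $\frac q{q-1}>\frac32$. Lemma~\ref{lem:local} in dimension three now gives $\tilde\sigma(0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $\delta_0:=\min\{1,\theta K^{1-q}\}$ and $\lambda_*:=-\frac1{(\ell-1)(1+\delta_0)}$. By \eqref{eq:lambda}, the range \eqref{eq:range} corresponds to $\delta\in(0,\delta_0]$. For such $\delta$ and every $k\ge2$, Lemma~\ref{lem:decay} gives $\delta u_i^{q-1}\le\theta/s^2$ in $B_1$. So the solution of Lemma~\ref{lem:mp} solves \eqref{eq:delta}, and all its components are nontrivial. By Lemma~\ref{lem:ineq}, $\sup\sigma\ge ck^m$, which tends to infinity with $k$. By Lemma~\ref{lem:local}, these solutions are also unbounded in $H^1$.
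\end{proof}

\section{The limit profile at high energy levels}\label{sec:periodic}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}$(ii)$]
Fix $\delta\in(0,\delta_0]$ and $\eps=1$. Let $\bu_k\in\mathcal H_k$ be the solutions just constructed, normalized so that \eqref{eq:lambda} holds. By Lemma~\ref{lem:decay} and \eqref{eq:hardy},
\[
\int_{B_1}\sigma_k^{q+1}\le C\int\frac{\sigma_k^2}{s^2}\le Ck^{1+\alpha}.
\]
Together with \eqref{eq:nehari} and the symmetry, this shows that
\begin{equation}\label{eq:sector}
\int_{\mathcal S}\big(|\nabla\bu_k|^2+\sigma_k^{q+1}\big)\le Ck^\alpha\qquad\text{for every sector $\mathcal S$ of opening }2\pi/k.
\end{equation}

Let $x_k=(y_k,z_k)\in B_1$ be the point given by Lemma~\ref{lem:ineq}, and set $h_k:=|x_k|/k$. Then $\sigma_k(x_k)\ge ch_k^{-m}$, and $|z_k|\le Ch_k$ by Lemma~\ref{lem:first}. In particular $|y_k|/(kh_k)\to1$. Rotate the coordinates so that $y_k$ lies on the positive $x_1$-axis, and set
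\[
\tilde\bu_k(x):=h_k^m\,\bu_k\big((y_k,0)+h_kx\big).
\]
By Lemma~\ref{lem:first}, $|\tilde\bu_k|\le C$ on balls exhausting $\rn$. So a subsequence converges in $\mathcal C^1_{loc}$ to a bounded nonnegative function $\bu\ne0$.

In the limit, the rotation by $\frac{2\pi}{k\ell}$ becomes the translation by $\frac{2\pi}\ell e_2$. Thus $u_{j+1}(x)=u_j(x-\frac{2\pi}\ell e_2)$, with indices taken modulo $\ell$. Hence $\bu$ is $2\pi$-periodic in $x_2$ and all its components are nontrivial. Since $h_k\le1/k$, \eqref{eq:sector} and Fatou's lemma give
\begin{equation}\label{eq:finite}
\int_{\{|x_2|<\pi\}}\big(|\nabla\bu|^2+\sigma^{q+1}\big)<\infty.
\end{equation}

Along a further subsequence, the rescaled regions of attraction converge to $\rn$ or to a half-space $\{x_1<b\}$. Suppose that the second case occurs. After a translation and a reflection in $x_1$, $\bu$ then solves \eqref{eq:interface}. We apply Lemma~\ref{lem:translation} over one period, with cut-off functions independent of $x_2$ whose gradients tend to zero uniformly. By \eqref{eq:finite}, $\sigma=0$ on $\{x_1=0\}$. But $|\Delta\sigma|\le C\sigma$ and $\sigma\not\equiv0$, so $\sigma>0$ by the strong maximum principle. This is a contradiction.

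Therefore $\bu$ solves \eqref{eq:entire}, and it is a classical solution by Schauder estimates. As $\nabla\bu$ is bounded, \eqref{eq:finite} implies that $\bu\to0$ uniformly as $|(x_1,z)|\to\infty$.
\end{proof}

\begin{remark}
\emph{For fixed $p$, the conclusion of Theorem~\ref{thm:liouville}$(ii)$ fails when $\lambda$ is close to $0$. Otherwise, bounded solutions with $\lambda\to0$, normalized by $\sup\sigma=1$ and $\sigma(0)\ge\frac12$, would converge to a nontrivial solution of the uncoupled system, contradicting \cite{gs}. We do not determine the largest admissible $\lambda_*$. Note also that $p<2$ in this range. So, although $\sigma>0$ everywhere, individual components might vanish on open sets; see \cite{tvy} for this phenomenon.}
\end{remark}

\appendix
\section{Three standard tools}

\begin{lemma}\label{lem:local}
Let $L$ be a uniformly elliptic operator in divergence form with bounded coefficients on $B_1\subset\r^d$, $d\ge3$. If $0\le f\in H^1(B_1)$ satisfies $-Lf\le Vf$ with $\|V\|_{L^b(B_1)}\le M$ and $b>d/2$, then
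\[
\sup_{B_{1/2}}f\le C(M)\|f\|_{L^1(B_1)}.
\]
In particular, if $d=N$, $-\Delta f\le C_0f^q$ and $\|f\|_{L^{q+1}(B_1)}\le M$, then $\sup_{B_{1/2}}f\le C(M,C_0)\|f\|_{L^{q+1}(B_1)}$.
\end{lemma}

\begin{proof}
The first statement is \cite[Theorem 4.1]{hl}. For the second, take $V=C_0f^{q-1}$ and $b=\frac{q+1}{q-1}>\frac N2$.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $\Omega$ be $\rn$ or a sector. Let $0\le f\in D_0^{1,2}(\Omega)$ satisfy $-\Delta f\le F$, where $F\ge0$ has bounded support and $F\in L^{2N/(N+2)}(\Omega)$. If $\Psi\ge0$ is superharmonic in $\Omega$ and $-\Delta\Psi\ge\omega\ge0$, then $\int_\Omega f\omega\le\int_\Omega F\Psi$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Green operator of $\Omega$. Then $f\le\Gamma F$ by the comparison principle, and $\Gamma\omega\le\Psi$ by the Riesz decomposition. The symmetry of $\Gamma$ gives the result.
\end{proof}

In Lemma~\ref{lem:L1} this is applied to $\sigma$ with $F=\min\{2\cdot1_{B_1}\sigma^q,\ CS+\theta1_{B_1}\sigma/s^2\}$, which is bounded.

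\begin{lemma}\label{lem:translation}
If $\bu$ is a bounded weak solution of \eqref{eq:interface} and $0\le\chi\in\mathcal C_c^1(\rn)$, then
\[
\int_{\{x_1=0\}}\chi\,\sigma^{q+1}\le C\int_{\rn}|\nabla\chi|\big(|\nabla\bu|^2+\sigma^{q+1}\big).
\]
If $\bu$ is periodic in $x_2$, the same holds over one period for cut-off functions independent of $x_2$.
\end{lemma}

\begin{proof}
We have $\bu\in W^{2,2}_{loc}\cap\mathcal C^1$. Multiply the $i$-th equation by $\chi\,\partial_1u_i$, sum over $i$ and integrate by parts. The only term that contains no derivative of $\chi$ comes from the jump of $\mathrm{sgn}(x_1)$. Up to sign, it equals $\frac1p\sum_i\mu_i\int_{\{x_1=0\}}\chi u_i^{2p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} N. Ackermann, A. Szulkin: A concentration phenomenon for semilinear elliptic equations. Arch. Ration. Mech. Anal. 207 (2013), 1075--1089.

\bibitem{chs} M. Clapp, V. Hern\'andez-Santamar\'ia, A. Salda\~na: Positive and nodal limiting profiles for a semilinear elliptic equation with a shrinking region of attraction. arXiv:2407.04830.

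\bibitem{css} M. Clapp, A. Salda\~na, A. Szulkin: On a Schr\"odinger system with shrinking regions of attraction. arXiv:2407.20125.

\bibitem{dww} E.\,N. Dancer, J. Wei, T. Weth: A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{df} M. del Pino, P. Felmer: Local mountain passes for semilinear elliptic problems in unbounded domains. Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{fw} X.-D. Fang, Z.-Q. Wang: Limiting profile of solutions for Schr\"odinger equations with shrinking self-focusing core. Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{gs} B. Gidas, J. Spruck: Global and local behavior of positive solutions of nonlinear elliptic equations. Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{hl} Q. Han, F. Lin: Elliptic Partial Differential Equations, 2nd ed. Courant Lecture Notes 1, Amer. Math. Soc., 2011.

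\bibitem{kv} N.\,J. Kalton, I.\,E. Verbitsky: Nonlinear equations and weighted norm inequalities. Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{mv} V. Moroz, J. Van Schaftingen: Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials. Calc. Var. Partial Differential Equations 37 (2010), 1--27.

\bibitem{pqs} P. Pol\'a\v cik, P. Quittner, Ph. Souplet: Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. Duke Math. J. 139 (2007), 555--579.

\bibitem{q} P. Quittner: Optimal Liouville theorems for superlinear parabolic problems. Duke Math. J. 170 (2021), 1113--1136.

\bibitem{qs} P. Quittner, Ph. Souplet: Optimal Liouville-type theorems for noncooperative elliptic Schr\"odinger systems and applications. Comm. Math. Phys. 311 (2012), 1--19.

\bibitem{s} Ph. Souplet: The proof of the Lane--Emden conjecture in four space dimensions. Adv. Math. 221 (2009), 1409--1427.

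\bibitem{ttvw} H. Tavares, S. Terracini, G. Verzini, T. Weth: Existence and nonexistence of entire solutions for non-cooperative cubic elliptic systems. Comm. Partial Differential Equations 36 (2011), 1988--2010.

\bibitem{tvy} H. Tavares, G. Verzini, J. Yu: On the emergence of dead cores in elliptic systems with sublinear competitive interactions. arXiv:2607.25943.

\bibitem{ww} J. Wei, T. Weth: Nonradial symmetric bound states for a system of coupled Schr\"odinger equations. Rend. Lincei Mat. Appl. 18 (2007), 279--293.

\end{thebibliography}
\end{document}
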